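\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\III}{\mathfrak{I}}
\newcommand{\JJJ}{\mathfrak{L}}
\newcommand{\Laurent}[3]{#1(\!(#2;#3)\!)}
\newcommand{\ls}[1]{#1(\!(x)\!)}
\newcommand{\ps}[1]{#1[\![x]\!]}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\lowest}{lowest}

\title[Skew Laurent series over a Dedekind domain]{Skew Laurent Series Over a Dedekind Domain: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16E60, 16E20, 16P40, 19A49}
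\keywords{Skew Laurent series rings, noncommutative Dedekind domains, Grothendieck groups}

\begin{document}

\begin{abstract}
Let $\sigma$ be an automorphism of a commutative Dedekind domain $D$. We give a short, elementary proof of Vitas's theorem that $R = \Laurent{D}{x}{\sigma}$ is a noncommutative Dedekind domain, with $K_0(R) \cong K_0(D)$ when $\sigma$ fixes every ideal class. The same proof computes $K_0(R)$ for arbitrary $\sigma$. It also shows that stable isomorphism implies isomorphism over $R$ exactly when $\sigma$ fixes every ideal class.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a commutative Dedekind domain and $\sigma$ an automorphism of $D$. The skew Laurent series ring $R = \Laurent{D}{x}{\sigma}$ has as its elements the formal sums $\sum_{i \geq k} a_i x^i$, where $k \in \Z$ and $a_i \in D$, multiplied according to $xa = \sigma(a)x$. Over a field this is a classical construction of division rings \cite[Example 1.8]{Lam}.

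The Laurent polynomial subring $S = D[x,x^{-1};\sigma]$ is well understood. If $D$ is not a field, then $S$ is a noncommutative Dedekind domain precisely when no nonzero proper ideal of $D$ is $\sigma$-stable \cite[Theorem 7.11.2]{McR}. Its Grothendieck group $K_0(S)$ is the cokernel of $1-\sigma$ on $K_0(D)$ \cite[Theorem 12.5.6]{McR}. The corresponding questions for $R$ were taken up by Vitas \cite{V}.

Write $G(D)$ for the ideal class group. The automorphism $\sigma$ \emph{acts trivially on} $G(D)$ if $\sigma(\III) \simeq \III$ for all ideals $\III \lhd D$. Our purpose is to give a short proof of the main theorem of \cite{V}.

\begin{mainthm}[Vitas] \label{main}
For every commutative Dedekind domain $D$ and every automorphism $\sigma$ of $D$, the ring $R = \Laurent{D}{x}{\sigma}$ is a noncommutative Dedekind domain. When $\sigma$ acts trivially on $G(D)$, we also have
$$ K_0(R) \cong K_0(D). $$
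\end{mainthm}

The proof in \cite{V} has two substantial steps. The first shows that each right ideal of $R$ is isomorphic to one extended from $D$, by recursively constructing an infinite sequence of $2 \times 2$ matrices. We write down the isomorphism in closed form (Proposition \ref{extension}). The second shows that $K_0(D) \to K_0(R)$ is injective. It combines the cancellation theorem for noncommutative Dedekind domains with an induction, over rows with entries in varying fractional ideals, that completes unimodular rows to invertible matrices. We replace all of this by computing a single quotient module in two ways (Lemma \ref{lattice}). No result of \cite{V} is used, nor any structure theory of noncommutative Dedekind domains.

Our second step needs no hypothesis on $\sigma$. It therefore also determines the ideal class group $G(R)$ in the cases that \cite{V} does not cover.

\begin{mainthm} \label{main2}
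For arbitrary $\sigma$, we have $K_0(R) \cong G(R) \oplus \Z$ with
$$ G(R) \cong G(D)/(1-\sigma)G(D). $$
\end{mainthm}

Finally, we recover the cancellation result \cite[Theorem 2]{V} and add its converse.

\begin{mainthm} \label{main3}
Stable isomorphism implies isomorphism for finitely generated projective $R$-modules if and only if $\sigma$ acts trivially on $G(D)$.
\end{mainthm}

Several ingredients come from earlier work. The statement of Proposition \ref{extension}, the use of the constant ideal, and the argument for invertibility of ideals in Theorem \ref{dedekind} follow \cite{V}. Lemma \ref{lattice} is a twisted form of the classical argument that the reduction of a lattice has a Grothendieck class independent of the lattice \cite[Section 15.2]{Se}. Projective quotients like the one in that lemma are familiar from the computation of $K_1$ of Laurent extensions by Bass, Heller, and Swan \cite{BHS}, Farrell and Hsiang \cite{FH}, and, for skew Laurent series, Pajitnov and Ranicki \cite{PR}. The formula in Theorem \ref{main2} is the one that the localization sequence of $K$-theory leads one to expect, but our proof does not use that sequence.

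\section{Preliminaries}

Modules are right modules, $K$ is the field of fractions of $D$, and
$$ A = D[\![x;\sigma]\!] \subseteq R \subseteq Q = \Laurent{K}{x}{\sigma}, $$
where $A$ consists of the series without negative powers of $x$. The ring $Q$ is a division ring \cite[Example 1.8]{Lam}. The map $\sum a_i x^i \mapsto \sum \sigma^{-i}(a_i) y^i$ is an anti-isomorphism from $Q$ to $\Laurent{K}{y}{\sigma^{-1}}$ that carries $R$ onto $\Laurent{D}{y}{\sigma^{-1}}$. Hence a right-sided statement proved for all $\sigma$ also holds on the left.

As in \cite{V}, a \emph{noncommutative Dedekind domain} is a domain $S$ with two properties. First, all left ideals and all right ideals are finitely generated and projective. Second, every nonzero two-sided ideal $I$ is invertible, that is, $IJ = JI = S$ for some $S$-subbimodule $J$ of the division ring of fractions of $S$.

We need the following standard fact, due to Kaplansky.

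\begin{lemma} \label{kaplansky}
If all right ideals of a ring $S$ are projective, then each submodule of $S^n$ is isomorphic to a finite direct sum of right ideals.
\end{lemma}

\begin{proof}
The last coordinate maps the submodule onto a right ideal. This surjection splits and its kernel lies in $S^{n-1}$, so we can induct on $n$.
\end{proof}

A finitely generated torsion-free $D$-module embeds in some $D^n$. It is therefore isomorphic to a finite direct sum of ideals, and is projective.

For a $D$-module $P$ and $k \in \Z$, let $P^{\sigma^k}$ be the group $P$ with the new action $p * a = p\,\sigma^k(a)$. If $Y \subseteq X$ are $D$-submodules of an $R$-module, then multiplication by $x^k$ gives an isomorphism of $D$-modules
\begin{equation} \label{twist}
(X/Y)^{\sigma^k} \simeq Xx^k/Yx^k .
\end{equation}
For an ideal $\III \lhd D$, the map $\sigma^{-1}$ gives $\III^\sigma \simeq \sigma^{-1}(\III)$. Passing to direct sums, we see that if $\sigma$ acts trivially on $G(D)$, then
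\begin{equation} \label{trivial}
P^\sigma \simeq P \quad \text{for all finitely generated projective } P.
\end{equation}

Let $\ls{P}$ be the $R$-module of series $\sum_{i \geq k} p_i x^i$ with $p_i \in P$, where
$$ (p x^i)(a x^j) = p\,\sigma^i(a)\, x^{i+j}. $$
The series without negative powers form an $A$-submodule $\ps{P}$. Any finite generating set of $P$ generates $\ps{P}$ over $A$, as one sees by expanding each coefficient in the generators.

The construction $P \mapsto \ls{P}$ respects finite direct sums and sends $D$ to $R$. So it preserves finitely generated projective modules, on which it agrees with $- \otimes_D R$, and it induces a homomorphism
$$ \phi \colon K_0(D) \to K_0(R), \qquad [P] \mapsto [\ls{P}]. $$
Recall that two finitely generated projective modules have the same class in $K_0$ exactly when they are \emph{stably isomorphic}, meaning that they become isomorphic after adding the same free module of finite rank to both.

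\section{Extension of right ideals}

For $0 \neq f \in Q$, let $\lowest(f)$ be its first nonzero coefficient, and put $\lowest(0)=0$. The \emph{constant ideal} of a right ideal $I$ of $R$ is
$$ \const(I) = \{\, \lowest(f) \mid f \in I \,\}. $$
Since $Ix = I$, this is the set of constant terms of the elements of $I \cap A$, and so it is an ideal of $D$.

\begin{proposition} \label{extension}
Let $I$ be a nonzero right ideal of $R$ and let $\III = \const(I)$. Then $I = q\, \ls{\III}$ for some nonzero $q \in Q$. In particular, $I \simeq \ls{\III}$.
\end{proposition}

\begin{proof}
As $\III$ is invertible, we can write $1 = \sum_{j=1}^r a_j b_j$ with $a_j \in \III$ and $b_j \in \III^{-1}$. Choose $f_j \in I \cap A$ with constant term $a_j$, and set
$$ q = f_1 b_1 + \dots + f_r b_r . $$
Then $q = 1 + q_1 x + q_2 x^2 + \cdots$ with $q_i \in K$, so left multiplication by $q$ does not change lowest coefficients.

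If $h \in \ls{\III}$, then each $b_j h$ lies in $R$, and hence $qh = \sum_j f_j (b_j h) \in I$. Thus $q\,\ls{\III} \subseteq I$.

Conversely, let $f \in I$ and write $q^{-1} f = \sum_i c_i x^i$. Suppose that not all $c_i$ lie in $\III$, and take the least $n$ with $c_n \notin \III$. Then $h = \sum_{i<n} c_i x^i$ lies in $\ls{\III}$, so
$$ q \sum_{i \geq n} c_i x^i = f - qh \in I . $$
This element has lowest coefficient $c_n$, which forces $c_n \in \III$, a contradiction. Therefore $f \in q\,\ls{\III}$.
\end{proof}

\section{The ring \texorpdfstring{$R$}{R} is a Dedekind domain}

The first half of Theorem \ref{main} now follows quickly.

\begin{theorem} \label{dedekind}
The ring $R$ is a noncommutative Dedekind domain. Every finitely generated projective $R$-module is isomorphic to $\ls{P}$ for some finitely generated projective $D$-module $P$.
\end{theorem}

\begin{proof}
Being a subring of $Q$, the ring $R$ is a domain. Its right ideals are finitely generated and projective by Proposition \ref{extension}, and so are its left ideals by symmetry. The second assertion follows from Lemma \ref{kaplansky} and Proposition \ref{extension}.

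Let $I$ be a nonzero two-sided ideal, and consider the $R$-bimodules
$$ J = \{\, z \in Q \mid zI \subseteq R \,\}, \qquad J' = \{\, z \in Q \mid Iz \subseteq R \,\}. $$
With $q$, $a_j$, $b_j$ as in the previous proof, we have $b_j q^{-1} \in J$ and $q a_j \in I$. So the ideal $JI$ of $R$ contains $\sum_j (b_j q^{-1})(q a_j) = 1$, and $JI = R$. By symmetry $IJ' = R$, whence $J = JIJ' = J'$. Finally, $J \subseteq Rf^{-1}$ for any nonzero $f \in I$, so $J$ lies in the division ring of fractions of $R$. Thus $I$ is invertible.
\end{proof}

\section{Computing the Grothendieck group}

Let $N \leq K_0(D)$ be the subgroup generated by the elements $[T] - [T^\sigma]$, where $T$ runs over the finitely generated projective $D$-modules. If $\sigma$ acts trivially on $G(D)$, then $N = 0$ by \eqref{trivial}. The next theorem therefore completes the proof of Theorem \ref{main}.

\begin{theorem} \label{K theorem}
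The map $\phi \colon K_0(D) \to K_0(R)$ is surjective, and its kernel is $N$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma} \label{lattice}
Let $P$ and $P'$ be finitely generated projective $D$-modules with $\ls{P} \simeq \ls{P'}$. Then there are an integer $k \geq 0$ and a finitely generated projective $D$-module $T$ such that
$$ P \oplus T^\sigma \simeq (P')^{\sigma^k} \oplus T . $$
\end{lemma}

\begin{proof}
Identify $\ls{P}$ and $\ls{P'}$ with a single $R$-module $M$, and put $L = \ps{P}$. Since $xA = Ax$, the sets $Lx^{-k}$ with $k \geq 0$ form an ascending chain of $A$-submodules, and their union is $M$. One of them contains the finitely generated $A$-module $\ps{P'}$. For this $k$ we have
$$ L' := \ps{P'}\,x^k \subseteq L . $$
The same argument with the roles exchanged gives $Lx^n \subseteq L'$ for some $n \geq 0$.

Consider the $D$-module $T = L/L'$. It is finitely generated, being a quotient of $L/Lx^n \simeq \bigoplus_{0 \leq i < n} P^{\sigma^i}$. It is torsion-free, being a submodule of $M/L' \simeq \bigoplus_{i<k} (P')^{\sigma^i}$. Hence $T$ is projective.

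Now compute $L/L'x$ from the two chains
$$ L \supseteq Lx \supseteq L'x \qquad \text{and} \qquad L \supseteq L' \supseteq L'x . $$
By \eqref{twist}, the factors of the first are $P$ and $T^\sigma$, and those of the second are $T$ and $(P')^{\sigma^k}$. As $P$ and $T$ are projective, both extensions split, and
\[ P \oplus T^\sigma \simeq L/L'x \simeq T \oplus (P')^{\sigma^k} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{K theorem}]
Surjectivity is contained in Theorem \ref{dedekind}. The shift $\sum t_i x^i \mapsto \sum t_i x^{i+1}$ is an isomorphism of $R$-modules $\ls{T^\sigma} \to \ls{T}$, so $N \subseteq \ker \phi$.

Conversely, let $[P] - [P'] \in \ker \phi$. After adding the same free module to $P$ and $P'$, we may assume that $\ls{P} \simeq \ls{P'}$. Lemma \ref{lattice} then gives
$$ [P] - [P'] = \big([T] - [T^\sigma]\big) - \big([P'] - [(P')^{\sigma^k}]\big). $$
The first bracket is a generator of $N$, and the second is a telescoping sum of $k$ generators of $N$.
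\end{proof}

Theorem \ref{main} is now proved. For its two complements we use Steinitz's theorem \cite[Section 1]{Mil}. It says that stably isomorphic finitely generated projective $D$-modules are isomorphic, and that there is an isomorphism $K_0(D) \cong G(D) \oplus \Z$ sending a nonzero ideal to the pair formed by its class and its rank $1$. We write $G(D)$ additively. By definition, $G(R)$ is the kernel of the rank map $K_0(R) \to \Z$, $[M] \mapsto \dim_Q (M \otimes_R Q)$.

\begin{proof}[Proof of Theorem \ref{main2}]
The group $N$ is generated by the differences $[\III] - [\sigma^{-1}(\III)]$ for ideals $\III \lhd D$. It therefore corresponds to the subgroup $(1-\sigma)G(D)$ of $G(D)$. Since $\phi$ preserves rank, Theorem \ref{K theorem} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $\sigma$ acts trivially on $G(D)$. By Theorem \ref{dedekind}, two stably isomorphic finitely generated projective $R$-modules can be written as $\ls{P}$ and $\ls{P'}$. Since $\phi$ is injective, $[P] = [P']$. Steinitz's theorem gives $P \simeq P'$, and so $\ls{P} \simeq \ls{P'}$.

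If the action is not trivial, choose an ideal $\JJJ \neq 0$ whose class is a nonzero element of $(1-\sigma)G(D)$. Then $[\JJJ] - [D] \in N$, so $\ls{\JJJ}$ is stably isomorphic to $R$. Were it isomorphic to $R$, it would equal $fR$ for some $f$. Then $\JJJ = \const(fR) = \lowest(f)D$ would be principal, contrary to its choice.
\end{proof}

\begin{remark}
The hypothesis in the second half of Theorem \ref{main} cannot be dropped. Take $D = \Z[(1+\sqrt{-23})/2]$ and let $\sigma$ be complex conjugation. It acts on $G(D) \cong \Z/3\Z$ as $-1$, so $1 - \sigma$ is surjective. Thus $K_0(R) \cong \Z$, whereas $K_0(D) \cong \Z/3\Z \oplus \Z$. In this example all right ideals of $R$ are stably free, but not all are free.
\end{remark}

\end{document}
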